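\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Exact values and sharp bounds for\\ normal coverings of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\SL_n(q)\le G\le\GL_n(q)$ with $n>2$, and let $\gamma(G)$ be the normal covering number of $G$. Britnell and Mar\'oti proved that $n/\pi^2<\gamma(G)\le(n+1)/2$, and evaluated $\gamma(G)$ when $n$ is a prime power. We show that $\gamma(G)$ depends only on $n$, and we evaluate it for every even $n$ and for many odd $n$. If $n$ is not a prime power then $\gamma(G)\ge n/6+2$, and $\gamma(G)\ge 4n/15+2$ when $n$ is odd; both bounds are attained infinitely often. For the remaining $n$ we find $\gamma(G)$ to within $15n/p$, where $p$ is the least prime divisor of $n$ greater than $3$.
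\end{abstract}

\maketitle

\section{Introduction}
\subsection{Normal coverings}

A \emph{normal covering} of a finite non-cyclic group $G$ is a set of conjugacy classes of proper subgroups whose members have union $G$. The least size of such a set is denoted by $\gamma(G)$. In this paper $n>2$ and $\SL_n(q)\le G\le\GL_n(q)$. We write $p_1<\dots<p_\nu$ for the prime divisors of $n$, and $\phi$ for Euler's function. For $\nu\ge2$ we put
\[
B(n)=\Bigl(1-\frac1{p_1}\Bigr)\Bigl(1-\frac1{p_2}\Bigr)\frac n2+2 .
\]

Britnell and Mar\'oti \cite{BM} proved that $n/\pi^2<\gamma(G)\le(n+1)/2$, and deduced that $\liminf\gamma(G)/n$ lies between $1/\pi^2$ and $1/6$. We use the following results from their Theorems 1.1 and 1.3.
\begin{itemize}
\item If $\nu=1$ then $\gamma(G)=(1-1/p_1)n/2+1$.
\item If $\nu\ge2$ then $\gamma(G)\le B(n)$. Equality holds if $\nu=2$, or if $n$ is $6p$ or $10p$ for a prime $p$.
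\item If $n>6$ then
\begin{equation}\label{eq:second}
\gamma(G)\le\lfloor n/3\rfloor+\#\{k: n/3<k<n/2,\ \gcd(k,n)=1\}+\nu .
\end{equation}
\end{itemize}
For symmetric and alternating groups, $\gamma$ has been studied in \cite{BP,BPS13,BPS14,BPS20,EM}. Bubboloni, Praeger and Spiga \cite{BPS14} conjectured a formula for $\gamma(S_n)$ based on $B(n)$, which was later refuted using a construction of Mar\'oti \cite{BPS20}. Our main theorem shows that for linear groups the formula holds in a wide range.

\begin{theorem}\label{thm:exact}
Let $\nu\ge2$. Then $\gamma(G)=B(n)$ in each of the following cases.
\begin{enumerate}
\item $n$ is even.
\item $3\mid n$, and either $9\nmid n$ or $5\mid n$.
\item $3\mid n$ and $\phi(n)/n\ge\frac13(1-1/p_2)$.
\item $\sum_{i\ge3}1/p_i\le1/p_2$. In particular this holds whenever $\nu\le3$.
\end{enumerate}
\end{theorem}

We have not found a closed formula for all the other values of $n$, but we can estimate $\gamma(G)$ for each of them.

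\begin{theorem}\label{thm:estimates}
\begin{enumerate}
\item For every $n>2$,
\[
\Bigl|\gamma(G)-\frac n3-\frac{\phi(n)}6\Bigr|\le\frac{15n}{p_1}.
\]
\item Let $n$ be odd, with $9\mid n$ and $\nu\ge2$. Put $B'(n)=5n/18+\phi(n)/6$. Then
\[
\min\Bigl\{B(n),\,B'(n)-\frac{5n}{18p_2}\Bigr\}\le\gamma(G)\le\min\{B(n),\,B'(n)+\nu\}.
\]
\end{enumerate}
\end{theorem}

Prime powers show that the error in (1) has the correct order. The upper bound in (2) comes from a new covering.

Suppose that $\nu\ge2$ and that $n$ falls under neither (1) nor (2) of Theorem \ref{thm:exact}. Then either $p_1\ge5$ and $B(n)>12n/35$, or $9\mid n$, $p_2\ge7$ and $B(n)>2n/7$. We can make $\phi(n)/n$ as small as we like by multiplying $n$ by larger primes, and then $\gamma(G)<B(n)$ by \eqref{eq:second} or by Theorem \ref{thm:estimates}(2). So the conditions on small primes in those two cases cannot be relaxed. In the second situation, neither upper bound of \cite{BM} is asymptotically correct.

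For arbitrary $n$ there is an exact combinatorial description of $\gamma(G)$.

\begin{definition}
Let $K\subseteq\{1,\dots,\lfloor n/2\rfloor\}$ and $P\subseteq\{p_1,\dots,p_\nu\}$. The pair $(K,P)$ \emph{covers} a partition of $n$ if some sum of its parts lies in $K$, or if some prime in $P$ divides all its parts. Let $\gamma_0(n)$ be the least value of $|K|+|P|$ over the pairs which cover every partition of $n$.
\end{definition}

\begin{theorem}\label{thm:reduction}
We have $\gamma(G)=\gamma_0(n)$. In particular, $\gamma(G)$ depends only on $n$.
\end{theorem}

\subsection{Coprime-sum-free sets}

Call a triple $(x,y,z)$ in $\Z/n$ \emph{generating} if $x+y+z=0$ and no prime divisor of $n$ divides all three entries. A set $A=-A$ containing no generating triple is a symmetric \emph{coprime-sum-free} set. This notion, and its use for bounding normal covering numbers, are due to Eberhard and Mellon \cite{EM}, whose work is the closest to ours. They proved that $|A|\le2n/3$, and deduced that $\liminf\gamma(S_n)/n=1/6$ over even $n$. Their Problem 1.2 asks for the maximum of $|A|$, and they suggest that the constant drops to $7/15$ for odd $n$.

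\begin{theorem}\label{thm:sumfree}
Let $\nu\ge2$, and let $A\subseteq\Z/n$ be symmetric and coprime-sum-free.
\begin{enumerate}
\item In cases (1) and (2) of Theorem \ref{thm:exact}, $|A|\le n\bigl(1-(1-1/p_1)(1-1/p_2)\bigr)$.
\item For all other multiples $n$ of $3$, $|A|\le4n/9$.
\item For all odd $n$, $|A|\le7n/15$.
\end{enumerate}
\end{theorem}

The bound in (1) is attained by the multiples of $p_1$ or $p_2$, and that in (2) by the residues congruent to $\pm1$ or $\pm3$ modulo $9$. The case $6\mid n$ is the result of \cite{EM} just mentioned.

\subsection{Linear bounds}

These results give the best possible linear lower bounds.

\begin{theorem}\label{thm:linear}
Let $\nu\ge2$. Then $\gamma(G)\ge n/6+2$, with equality if and only if $6\mid n$. If $n$ is odd then $\gamma(G)\ge4n/15+2$, with equality when $15\mid n$. Consequently
\[
\liminf_{n\to\infty}\frac{\gamma(G)}n=\frac16,\qquad
\liminf_{n\ \mathrm{odd}}\frac{\gamma(G)}n=\frac4{15}.
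\]
\end{theorem}

Section \ref{sec:upper} contains the coverings. In Section \ref{sec:lower} we prove Theorem \ref{thm:reduction}, using the classification of finite simple groups. Section \ref{sec:kneser} establishes our main tool, a version of Kneser's theorem for generating triples. Theorems \ref{thm:exact}, \ref{thm:sumfree} and \ref{thm:linear} are deduced in Section \ref{sec:equalities}, and Theorem \ref{thm:estimates} in Section \ref{sec:estimates}.

The subgroups in our coverings contain $Z(G)$, and a normal covering of $G/Z(G)$ lifts to one of $G$. So all the results hold for $G/Z(G)$ as well.

\section{Normal coverings of $G$}\label{sec:upper}

Let $V=\F_q^n$. The first lemma restates the construction in \cite[\S2]{BM}.

\begin{lemma}\label{lem:upper}
We have $\gamma(G)\le\gamma_0(n)$. Moreover $\gamma_0(n)\le(1-1/p_1)n/2+1$ if $\nu=1$, and $\gamma_0(n)\le B(n)$ if $\nu\ge2$.
\end{lemma}
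\begin{proof}
Let $(K,P)$ cover every partition. Take the stabilizers in $G$ of the $k$-subspaces for $k\in K$, and of the $\F_{q^p}$-structures on $V$ for $p\in P$. These form $|K|+|P|$ conjugacy classes. For $g\in G$, the degrees of the irreducible factors of the characteristic polynomial form a partition of $n$. Each sum of parts is the dimension of a $g$-invariant subspace. If $p$ divides every part, then $g$ preserves an $\F_{q^p}$-structure \cite[Lemma 2.2]{BM}. So we have a normal covering.

For the other claims take $P=\{p_1\}$ or $P=\{p_1,p_2\}$, and let $K$ consist of the $k\le n/2$ divisible by no prime in $P$. If one part is coprime to $p_1$ and another to $p_2$, then one of them, or their sum, is coprime to $p_1p_2$.
\end{proof}

\begin{lemma}\label{lem:nine}
If $n$ is odd and $9\mid n$, then $\gamma_0(n)\le5n/18+\phi(n)/6+\nu$.
\end{lemma}
\begin{proof}
Let $A$ consist of the $k\in[1,n-1]$ such that either $k\equiv\pm3\pmod9$, or $k\equiv\pm1\pmod9$ and $\gcd(k,n)>1$. Then $|A|=4n/9-\phi(n)/3$. Let $K$ be the set of positive integers $k<n/2$ outside $A$, and let $P$ contain every $p_i$. Then $|K|<5n/18+\phi(n)/6$.

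Consider a partition with no sum of parts in $K$, so that all proper non-empty sums lie in $A$. If it has at most two parts, they have a common prime factor. Otherwise all parts are divisible by $3$. For if one were congruent to $\pm1$ modulo $9$, then grouping the others into two sums would give $\pm1+y+z\equiv0\pmod9$ with $y,z\in\{\pm1,\pm3\}$, which is impossible.
\end{proof}

\section{Lower bounds for $\gamma(G)$}\label{sec:lower}

As in \cite{BM}, we test a covering against block diagonal elements built from Singer cycles. The next lemma plays the role of \cite[Lemma 5.3]{BM}, but allows any number of blocks.

\begin{definition}
A partition $\lambda=(a_1,\dots,a_k)$ of $n$ is \emph{critical} if either $k=2$ and $a_1\ne a_2$, or $k\ge3$ and for all $i<j$ there is a prime $p_{ij}\mid n$ which divides every part except precisely $a_i$ and $a_j$.
\end{definition}

If $k\ge3$ then the primes $p_{ij}$ are distinct, and no part divides another. So we may order the parts as $a_1<\dots<a_k$. Write $V=V_1\oplus\dots\oplus V_k$ with $\dim V_i=a_i$.

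Let $g_\lambda$ act on $V_i$ as a Singer cycle for $i\ge2$. On $V_1$ let it act as the $j$th power of a Singer cycle, where $j\in[1,q-1]$ is chosen so that $\det g_\lambda$ generates $\det G$. Then $g_\lambda\in G$. Its order on $V_1$ is at least $(q^{a_1}-1)/(q-1)$, so every $V_i$ is irreducible.

\begin{lemma}\label{lem:overgroups}
Let $\nu\ge3$ and $n\ge60$. Let $\lambda$ be critical, and put $g=g_\lambda$.
\begin{enumerate}
\item If $g$ preserves a subspace of dimension $d$, or a decomposition of $V$ into summands of dimension $d$, then $d$ is a sum of parts of $\lambda$.
\item If $g$ preserves an $\F_{q^s}$-structure with $s$ prime, then $s$ divides every part.
\item Every proper subgroup $H$ of $G$ containing $g$ is reducible, or imprimitive, or preserves an $\F_{q^s}$-structure for some prime $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c=a_k$, so that $c>n/k$. If $k\ge4$ then $n\ge(\binom k2+1)!\ge(2k)^4$, and so $c>2n^{3/4}$. Thus in all cases
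\begin{equation}\label{eq:c}
c\ge21,\qquad n\le c^{3/2}.
\end{equation}
The order $o$ of $g$ modulo scalars is divisible by $(q^{a_i}-1)/(q-1)$ for each $i\ge2$, so $o\ge2^{c-1}$. If $k=3$ then $\gcd(a_2,c)\le a_2/2$, which gives $o\ge2^{c+a_2/2-1}\ge2^{n/2-1}$. Hence in all cases
\begin{equation}\label{eq:order}
\log_2o\ge\min\{n/2,\,2n^{3/4}\}-1\ge\tfrac43n^{3/4}.
\end{equation}

Let $q=\ell^f$ with $\ell$ prime. By Zsigmondy's theorem \cite{Z} there is a prime $r$ modulo which $\ell$ has order $fc$. In particular $r>fc$. Let $t\in\langle g\rangle$ have order $r$. Then $t$ is irreducible on $V_k=[V,t]$ and trivial on the other $V_i$. So its eigenvalues other than $1$ are simple.

(1) The $V_i$ are pairwise non-isomorphic, so every invariant subspace is a sum of some of them. Now suppose that $g$ permutes summands $U_j$ of dimension $d$. If $d=1$ then each eigenvalue of $g$ has a power in $\F_q$ with exponent between $1$ and $n$. This gives $(q^c-1)/(q-1)\le n$, contrary to \eqref{eq:c}. So $d\ge2$. If $t$ moved a summand we would have $c\ge d(r-1)\ge2c$. Hence $V_k=\bigoplus_j[U_j,t]$, and by irreducibility $V_k$ lies in a single $U_j$. This summand is then $g$-invariant.

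(2) If $t$ is not $\F_{q^s}$-linear then $r=s$, and the fixed space of $t$ has dimension $n/s$. Then $n-n/s=c\le s-1$, which forces $n=s$, a contradiction. So $t$ is $\F_{q^s}$-linear. Hence $\F_{q^s}$ acts on $V_k$ inside the centralizer of $t$, which is a field containing $g|_{V_k}$. It follows that $g$ is $\F_{q^s}$-linear, and so every $V_i$ is an $\F_{q^s}$-subspace.

(3) By the choice of $\det g$, the group $H$ does not contain $\SL_n(q)$. We apply Aschbacher's theorem \cite{A,KL}, and exclude the classes other than the three listed. Groups of symplectic type do not arise, since $n$ is not a prime power.

\medskip\noindent\emph{Tensor products.}
Suppose that $t=x\otimes y$, with factors of dimensions $n_1,n_2\ge2$. Since $r$ divides $|\GL_{n_1}(q)||\GL_{n_2}(q)|$, we have $c\le n/2$. If one factor has a repeated eigenvalue, then its product with each eigenvalue of the other factor is $1$. The other factor then has only one eigenvalue, so every eigenvalue of $t$ is repeated, which is false. Hence both factors have simple eigenvalues, and $1$ has multiplicity at most $\min(n_1,n_2)\le\sqrt n<n-c$ in $t$. This is a contradiction. It also excludes tensor induced groups, since $r>\log_2n$ and so $t$ cannot permute the factors.

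\medskip\noindent\emph{Subfields.}
If $H\le\F_q^\times\GL_n(q_0)$ with $q_0<q$, then $t\in\GL_n(q_0)$. The non-trivial eigenvalues of $t$ are then the roots of a polynomial of degree $c$ over $\F_{q_0}$, contrary to the choice of $r$.

\medskip\noindent\emph{Classical forms.}
If $g$ preserves a non-degenerate bilinear or unitary form up to a scalar, then the eigenvalues of $g^{q-1}$ are permuted by $\xi\mapsto\xi^{-q_0}$, where $q_0\in\{1,\sqrt q\}$. An eigenvalue $\xi$ on $V_k$ has order $e=(q^c-1)/(q-1)$, and the only eigenvalues of this order are the $\xi^{q^i}$ with $0\le i<c$. So $e$ divides some $q^i+q_0$. But $q^i+q_0<e$.

\medskip
In the remaining class, $H$ is almost simple modulo scalars, with socle $T$ say. The group $H^\infty$ is absolutely irreducible, is not realizable over a proper subfield, and preserves no classical form.

\medskip\noindent\emph{Alternating, sporadic and cross-characteristic groups.}
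If $T=A_m$ then $m\le n+2$ by \cite[Proposition 5.3.7]{KL}. Massias's bound \cite{M} for element orders in symmetric groups gives
\[
\log o\le1.05314\sqrt{(n+2)\log(n+2)},
\]
which contradicts \eqref{eq:order} for $n\ge60$. If $T$ is sporadic then $o\le120$ by \cite{ATLAS}.

Let $T$ be of Lie type in characteristic other than $\ell$, and let $m(T)$ be its least permutation degree. Then $o\le\max\{m(T),100\}$ by \cite[Theorem 1.2 and Table 3]{GMPS}. Comparing the values of $m(T)$ listed in \cite{GMPS} with the Landazuri--Seitz lower bounds for $n$ \cite[Table 5.3.A]{KL} gives $m(T)<n^4$ for $n\ge60$. Again \eqref{eq:order} fails.

\medskip\noindent\emph{Groups of Lie type in characteristic $\ell$.}
Since there is no invariant bilinear or unitary form, $T$ is untwisted and has a module which is not self-dual (see \cite[\S5.4]{KL}). So $T$ is $\mathrm{PSL}_D(s)$ with $D\ge3$, or $\mathrm{P}\Omega^+_D(s)$ with $D\ge10$, or $E_6(s)$; in the last case put $D=12$. By \cite[Proposition 5.4.6]{KL} we have $s=q^j$ and $n=m^j$, where $m\ge D$ is the dimension of an irreducible module.

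The prime $r$ divides $|\Aut T|$, and it exceeds $3$, $f$ and $j$. So it divides $s^i-1$ for some $i\le D$, whence $c\le Dj$. If $j\ge2$ then $c\le mj\le2\sqrt n$, contrary to \eqref{eq:c}. If $j=1$ then $D\ge c\ge21$, and $V$ is not a natural module. Then $n\ge D(D-1)/2-2$ by \cite[Proposition 5.4.11]{KL}, which also contradicts \eqref{eq:c}.
\end{proof}

\begin{lemma}\label{lem:oneprime}
Let $\nu\ge3$ and $|P|\le1$. If $(K,P)$ covers $(d,n-d)$ for all $d<n/2$, then $|K|\ge B(n)$.
\end{lemma}
\begin{proof}
The set $K$ contains every $d<n/2$ divisible by no prime in $P$. Hence $2|K|\ge n(1-1/p_1)-1$. This suffices, since $n(1-1/p_1)/p_2\ge(p_1-1)p_3\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
If $\nu\le2$, or $n\in\{30,42\}$, the result follows from Lemma \ref{lem:upper} and the exact values in \cite{BM}. So let $\nu\ge3$ and $n\ge60$. Take a normal covering of size $\gamma(G)$, and for each of its classes record at most one number, as follows.
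\begin{itemize}
\item For a reducible class, choose an invariant proper subspace, of dimension $d>0$, and put $\min(d,n-d)$ in $K$.
\item For an irreducible imprimitive class, choose an invariant decomposition and put the dimension of its summands in $K$.
\item For any other class preserving an $\F_{q^s}$-structure with $s$ prime, put one such $s$ in $P$.
\end{itemize}
Then $|K|+|P|\le\gamma(G)$, and $(K,P)$ covers every critical partition by Lemma \ref{lem:overgroups}. If $|P|\le1$ then $\gamma(G)\ge B(n)\ge\gamma_0(n)$ by Lemma \ref{lem:oneprime}.

Let $|P|\ge2$. Then $(n)$ is covered, and so is $(n/2,n/2)$ if $n$ is even. Suppose that some partition is not covered, and choose one with fewest parts. If it has two parts, it is critical. If it has more, then merging $a_i$ and $a_j$ gives a covered partition, which must be covered by a prime $p_{ij}\in P$. This prime divides $a_i+a_j$ and the other parts, but not all the parts, and so it divides neither $a_i$ nor $a_j$. Again the partition is critical, a contradiction. Hence $\gamma_0(n)\le\gamma(G)$.
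\end{proof}

\begin{lemma}\label{lem:set}
There is a symmetric coprime-sum-free set $A\subseteq\Z/n$, containing no units, such that $\gamma(G)\ge(n-|A|)/2$ and, if $\nu\ge2$,
\[
\gamma(G)\ge\min\{B(n),\ (n-|A|)/2+2\}.
\]
\end{lemma}
\begin{proof}
Let $(K,P)$ attain $\gamma_0(n)$, and let $A$ be the complement of $K\cup-K$. Suppose that $A$ contains a generating triple. After negating it if necessary, its non-zero entries are represented by the parts of a partition of $n$. These parts have no common factor, and no sum of them lies in $K$, which is impossible. So $A$ is coprime-sum-free. Since $0\in A$, it contains no unit.

Clearly $|K|\ge(n-|A|)/2$. Finally, either $|P|\ge2$, or $\nu\le2$, or Lemma \ref{lem:oneprime} applies; and $\gamma(G)=B(n)$ when $\nu=2$.
\end{proof}

\section{An inequality of Kneser type}\label{sec:kneser}

We use Kneser's theorem \cite{K} in the following form. Let $F_1,F_2,F_3$ be non-empty subsets of a finite abelian group $\Gamma$ with $F_1+F_2+F_3\ne\Gamma$, and let $W$ be the stabilizer of this sum. Then $W\ne\Gamma$ and
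\begin{equation}\label{eq:kneser}
|F_1+W|+|F_2+W|+|F_3+W|\le|\Gamma|+|W|.
\end{equation}
We need an analogue in which only generating triples are forbidden.

\begin{definition}
For real $b\ge2$ and $\alpha\in[0,1]$, put
\[
z_b(\alpha)=\min\Bigl\{b\alpha-1,\ \frac{b\alpha-1}{b-1}\Bigr\}.
\]
A triple $(\alpha_1,\alpha_2,\alpha_3)$ is \emph{$b$-light} if $z_b(\alpha_1)+z_b(\alpha_2)+z_b(\alpha_3)\le1$.
\end{definition}

The function $z_b$ is increasing and piecewise linear, with values $-1,0,1$ at $0,1/b,1$. It is also non-decreasing in $b$. We record three immediate consequences of the definition.
\begin{itemize}
\item[(L1)] A triple is $b$-light if some entry is $0$, or if its sum is at most $1+2/b$.
\item[(L2)] A $b$-light triple with all entries at least $1/b$ has sum at most $1+2/b$.
\item[(L3)] A $b$-light triple with $\alpha_1\le1/b$ satisfies $(b-1)\alpha_1+\alpha_2+\alpha_3\le2$.
\end{itemize}

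We shall remove one prime at a time, by a level set argument modelled on the usual proof of the Pr\'ekopa--Leindler inequality. It requires a known coupling result, due in the continuous setting to Wang and Wang \cite{WW}.

\begin{lemma}\label{lem:coupling}
Suppose that three probability distributions on $[0,\kappa]$ have non-increasing densities, and that their means have sum at most $\kappa$. Then there are random variables $t_1,t_2,t_3$ with these distributions such that $t_1+t_2+t_3\le\kappa$ almost surely.
\end{lemma}
\begin{proof}
Pebody \cite[Theorem 4]{P} proves that three non-increasing distributions on $\{0,\dots,L\}$ whose means have sum $L$ can be coupled to have constant sum $L$. The distributions of $\lfloor Lt_i/\kappa\rfloor$ are non-increasing, and their means have sum at most $L$. Mixing them with the uniform distribution on $\{0,\dots,L\}$ increases them stochastically, and we can make the sum of the means exactly $L$ in this way. So there is a coupling with $\sum t_i\le\kappa(1+3/L)$. Now take a weak limit as $L\to\infty$.
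\end{proof}

\begin{lemma}\label{lem:step}
Let $X$ be a set of size $N\ge7$, let $2\le b\le N$, and let $f_1,f_2,f_3:X\to[0,1]$ have means $\alpha_1,\alpha_2,\alpha_3$. Suppose that whenever $X_1,X_2,X_3\subseteq X$ are non-empty and $\sum|X_i|\ge N+3$, there are $x_i\in X_i$ such that $(f_1(x_1),f_2(x_2),f_3(x_3))$ is $b$-light. Then $(\alpha_1,\alpha_2,\alpha_3)$ is $b$-light.
\end{lemma}
\begin{proof}
We may assume that $b=N$. Indeed $\eta=z_b^{-1}\circ z_N$ is concave, and the functions $f_i'=\eta^{-1}\circ f_i$ satisfy the hypothesis with $b=N$. Jensen's inequality gives $z_b(\E f_i)\le z_N(\E f_i')$.

Write $z=z_N$ and $m_i=\max z\circ f_i$, where we may suppose that $m_1\le m_2\le m_3$. Put $\kappa=m_1+m_2+m_3-1$. If $\kappa\le0$ there is nothing to prove, so let $\kappa>0$. Then $m_2>0$. For $t>0$ define the non-increasing function
\[
\psi_i(t)=\frac{\#\{x\in X: z(f_i(x))\le m_i-t\}}{N-1}.
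\]
If $t_1+t_2+t_3\le\kappa$, then no triple from the non-empty sets $\{x:z(f_i(x))>m_i-t_i\}$ is light. So these sets have total size at most $N+2$, and
\begin{equation}\label{eq:psi}
\psi_1(t_1)+\psi_2(t_2)+\psi_3(t_3)\ge2 .
\end{equation}

Let $\chi(y)=\max\{y,\,y/(N-1)\}$. Then $\chi(z(\alpha))=(N\alpha-1)/(N-1)$ is affine in $\alpha$, so $\zeta_i=\chi(z(\alpha_i))$ is the mean of $\chi\circ z\circ f_i$. Integrating over level sets gives
\[
N\zeta_i\le N\chi(m_i)-D_i,\qquad D_i=\int_0^\kappa\psi_i(t)w_i(t)\,dt,
\]
where $w_i(t)=N-1$ for $t<m_i$ and $w_i(t)=1$ otherwise. Also $z(\alpha_i)\le\rho\zeta_i$ for every $\rho\in[1,N-1]$.

Put $\tau=\min\{\max(m_1,0),\kappa/2\}$, $\sigma=\kappa-\tau$ and $x=\tau/\sigma\in[0,1]$. Note that $m_2\ge\sigma$. We shall find $\rho\in[1,N-1]$, with $\rho=N-1$ if $x=0$ and $\rho=1$ if $x=1$, such that
\begin{equation}\label{eq:goal}
\rho D_1+D_2+D_3\ge N(\sigma+\rho\tau).
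\end{equation}
For such a $\rho$ we have $\rho\chi(m_1)=m_1+(\rho-1)\tau$, and therefore
\[
\sum z(\alpha_i)\le\rho\zeta_1+\zeta_2+\zeta_3\le\rho\chi(m_1)+m_2+m_3-\sigma-\rho\tau=1,
\]
as required.

To prove \eqref{eq:goal}, rescale $t$ so that $\sigma=1$, $\tau=x$ and $\kappa=1+x$. Let $I_y$ be the indicator function of $[0,y]$. Almost everywhere on $[0,1+x]$ we have
\[
w_1\ge(N-2)I_x+I_{1+x},\qquad w_2,w_3\ge(N-2)I_1+I_{1+x}.
\]
We construct non-increasing functions $v_1=\rho\bigl((N-2)I_x+I_\lambda\bigr)$, with $0\le\lambda\le1+x$, and $v\le(N-2)I_1+I_{1+x}$. Each will have integral $W=N(1+\rho x)/2$, and the means of the densities $v_1/W,\,v/W,\,v/W$ will have sum at most $1+x$. Lemma \ref{lem:coupling} and \eqref{eq:psi} then give $\rho D_1+D_2+D_3\ge2W$, which is \eqref{eq:goal}. Put
\[
x_0=\frac{N-2}{N(N-1)},\qquad x_1=\frac{N-2}{2(N-1)}.
\]

\noindent\emph{Case $x_0\le x\le x_1$.} Take
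\[
\rho=\frac{N-2}{Nx},\qquad\lambda=\frac{3N-4}{N-2}\,x,\qquad v=(N-1)I_1 .
\]
Then $W=N-1$, and the sum of the means is
\[
1+x\cdot\frac{N^2+5N-2+4/(N-2)}{2N(N-1)}.
\]
This is at most $1+x$, because $N^2-7N+2\ge4/(N-2)$ for $N\ge7$.

\medskip\noindent\emph{Case $0\le x\le x_0$.} Take
\[
\rho=N-1,\qquad h=\frac{N(1+(N-1)x)}{2(N-1)}\le1,\qquad\lambda=h-(N-2)x,
\]
and $v=(N-1)I_h$. The sum of the means is $h+\bigl((N-2)x^2+\lambda^2\bigr)/(2h)$. This is convex in $x$, since $h$ and $\lambda$ are affine. At $x=0$ it equals $3N/(4N-4)\le1$. At $x=x_0$ the data agree with those of the previous case. So it is at most $1+x$ throughout.

\medskip\noindent\emph{Case $x_1\le x\le1$.} Put $\Delta=(N-2)x+2$, and take
\[
\rho=\frac N\Delta,\qquad\lambda=1+x,\qquad y=x-\frac{(N-2)(1-x)^2}{\Delta},
\]
and $v=(N-2)I_1+I_{1+y}$. Here $0\le y\le x$, and $W=\rho((N-1)x+1)=N-1+y$. The condition on the means is
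\[
\frac{N\bigl((N-1)x^2+2x+1\bigr)}{2\Delta}\le(N-2)x+(1+y)(x-y).
\]
The right side is at least $(N-2)x+x-y=(N-2)\bigl((N-1)x^2+1\bigr)/\Delta$. So it suffices that
\[
2Nx\le(N-4)\bigl((N-1)x^2+1\bigr).
\]
This holds because $(N-1)x^2+1\ge2x\sqrt{N-1}$, and $(N-4)\sqrt{N-1}\ge N$ for $N\ge7$.
\end{proof}

Let $M$ be odd. Call a triple in $\Z/M$ \emph{admissible} if its sum is $0$ and no prime divisor $r\ge5$ of $M$ divides all its entries. If $3\nmid M$, this is the same as being generating. The parameter $d$ below is equal to $1$ except in Section \ref{sec:estimates}.

\begin{proposition}\label{prop:main}
Let $M$ be odd, and let $d$ be a product of distinct prime divisors of $M$, each at least $11$. Let $b\ge2$ satisfy
\begin{itemize}
\item $b\le r$ for every prime divisor $r\ge5$ of $M$;
\item $b\le r-1$ for every prime divisor $r$ of $d$;
\item $b\le6$ if $3\mid M$.
\end{itemize}
Let $\Omega\subseteq\Z/M$ be the set of residues coprime to $d$. If $F_1,F_2,F_3\subseteq\Omega$ and $F_1\times F_2\times F_3$ contains no admissible triple, then the densities $\alpha_i=|F_i|/|\Omega|$ form a $b$-light triple.
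\end{proposition}
\begin{proof}
We use induction on $M$. Suppose first that $M$ has a prime divisor $r\ge7$. Let $X$ be $\Z/r$ if $r\nmid d$, and $(\Z/r)\setminus\{0\}$ if $r\mid d$. For $x\in X$ let $f_i(x)$ be the density of $F_i$ among the elements of $\Omega$ congruent to $x$ modulo $r$.

Let $(x_1,x_2,x_3)\in X^3$ be non-zero with sum $0$. Lift the $x_i$ to elements $e_i\in\Z/M$ with sum $0$, divisible by all prime divisors of $M$ other than $r$. The sets $\{y\in\Z/(M/r):e_i+ry\in F_i\}$ satisfy the hypotheses, with $d$ replaced by $d/\gcd(d,r)$. So $(f_1(x_1),f_2(x_2),f_3(x_3))$ is $b$-light by induction.

Now let $X_i\subseteq X$ be non-empty with total size at least $|X|+3$. If $r\nmid d$, delete $0$ from the largest of them. The total size is still at least $r+2$, so the Cauchy--Davenport theorem gives a non-zero triple with sum $0$. Lemma \ref{lem:step} now yields the result.

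It remains to treat $M=3^a5^c$, for which $d=1$. By (L1) we may assume that the $F_i$ are non-empty. If $c=0$ then $0\notin F_1+F_2+F_3$. So $M>1$, and \eqref{eq:kneser} gives $\sum\alpha_i\le4/3\le1+2/b$.

Let $c\ge1$. By (L1) it suffices to show that $\sum\alpha_i\le7/5$. This is clear if all the $F_i$ consist of multiples of $5$. So suppose that the set $F_1'$ of non-multiples of $5$ in $F_1$ is non-empty. Then $0\notin F_1'+F_2+F_3$. Let the stabilizer $W$ of this sum have index $k$. If $k\ge5$ then \eqref{eq:kneser} gives $\sum\alpha_i\le1+1/5+1/5$.

Otherwise $k=3$, and the sets $F_1',F_2,F_3$ meet $k_1,k_2,k_3$ cosets of $W$, where $\sum k_i\le4$. If $\sum k_i=3$, or if $F_1\subseteq F_1'+W$, we are done. So let $\sum k_i=4$, and take $x\in F_1\setminus(F_1'+W)$. The set $F_2+F_3+W$ contains at least $k_2+k_3-1=3-k_1$ cosets and avoids $-F_1'+W$, so it contains $-x$. Thus there is a coset $C\subseteq F_2+W$ with $-x-C\subseteq F_3+W$. For each $y\in C$ not divisible by $5$, either $y\notin F_2$ or $-x-y\notin F_3$. Hence $\sum\alpha_i\le4/3+1/5-4/15<7/5$.
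\end{proof}

\section{Several equalities}\label{sec:equalities}

In this section $\nu\ge2$, and $A\subseteq\Z/n$ is symmetric and coprime-sum-free.

\begin{proof}[Proof of Theorem \ref{thm:sumfree}]
\emph{The case $6\mid n$.} For completeness we recall the argument of \cite[Proposition 5.4]{EM}. Let $x$ be odd and $h\in\{2,4\}$. Any two of $x-h,x,x+h$ generate $\Z/n$, so at most four of
\[
x-h,\quad x,\quad x+h,\quad 2x-h,\quad 2x,\quad 2x+h
\]
lie in $A$. Let $\alpha$ and $\beta$ be the densities of $A$ on the odd and the even residues, and average over $x$. If $4\nmid n$ we get $3\alpha+3\beta\le4$. If $4\mid n$, let $\beta_j$ be the density on the class $j$ modulo $4$. We get $3\alpha+2\beta_0+\beta_2\le4$ and $3\alpha+3\beta_2\le4$. Three times the first of these, added to the second, again gives $\alpha+\beta\le4/3$.

\medskip\noindent\emph{The case $2\mid n$, $3\nmid n$.} Put $p=p_2$, and write $\Z/n=\Z/2^a\times\Z/m$ with $m$ odd. Let $\alpha_i$ be the density of $A$ in $\{i\}\times\Z/m$. If $\alpha_i\le1/p$ for all odd $i$, then $|A|\le(1+1/p)n/2$, as required. Otherwise fix an odd $i$ with $\alpha_i>1/p$. For every odd $j$, the triple $(\alpha_i,\alpha_j,\alpha_{-i-j})$ is $p$-light by Proposition \ref{prop:main}. Hence
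\[
\alpha_j+\alpha_{-i-j}\le1+1/p ;
\]
this follows from (L2) if both terms are at least $1/p$, and is trivial otherwise. Summing over odd $j$ gives the same bound for $|A|$.

\medskip\noindent\emph{The case $2\nmid n$, $3\mid n$.} Let $b=p_2$ if $9\nmid n$, and $b=\min(p_2,6)$ if $9\mid n$. Let $\alpha$ be the density of $A$ on each of the classes $\pm1$ modulo $3$, and $\beta$ its density on the multiples of $3$. Choose $e\equiv1\pmod3$ divisible by $p_2\cdots p_\nu$. Identify the three classes with $\Z/(n/3)$ by means of $y\mapsto e+3y$, $-e+3y$ and $3y$.

Proposition \ref{prop:main} shows that $(\alpha,\alpha,\beta)$ is $b$-light. So is $(\alpha,\alpha,\alpha)$, as we see by using the base points $e,e,-2e$. We claim that $2\alpha+\beta\le1+2/b$. This is trivial if $\alpha\le1/b$, and follows from (L2) if $\alpha,\beta\ge1/b$. If $\beta<1/b<\alpha$, then $2\alpha+\beta\le3\alpha\le1+2/b$ by (L2). Thus
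\[
|A|\le\Bigl(\frac13+\frac2{3b}\Bigr)n .
\]
This is the bound in (1) if $b=p_2$, and the bound in (2) if $b=6$. It is always at most $7n/15$.

\medskip\noindent\emph{The case $\gcd(n,6)=1$.} Apply Proposition \ref{prop:main} with $F_1=F_2=F_3=A$ and $b=5$. By (L2), $|A|\le7n/15$.
\end{proof}

The next two lemmas use the absence of units.

\begin{lemma}\label{lem:ninelower}
Let $n$ be odd with $9\mid n$, and put $p=p_2$. If $A$ contains no units, then
\[
\frac{|A|}n\le\max\Bigl\{\frac13+\frac2{3p},\ \frac49-\frac{\phi(n)}{3n}+\frac5{9p}\Bigr\}.
\]
\end{lemma}
\begin{proof}
Write $\Z/n=\Z/3^a\times\Z/m$ with $3\nmid m$. Let $\alpha_i$ be the density of $A$ in $\{i\}\times\Z/m$, and put $y_i=\max\{z_p(\alpha_i),0\}$. Then $\alpha_i\le1/p+(1-1/p)y_i$. If $3\nmid i$ then $\alpha_i\le\theta=1-\phi(m)/m$, and so $y_i\le\zeta=(p\theta-1)/(p-1)$.

For a large prime $Q$, let
\[
S=\{(i,t)\in\Z/3^a\times\Z/Q:1\le t<Qy_i\}.
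\]
Suppose that $i+j+l=0$, that $3\nmid i$, and that $y_i,y_j,y_l>0$. Then $y_i+y_j+y_l\le1$ by Proposition \ref{prop:main}. Let $S_c$ be the part of $S$ with $i\equiv c\pmod3$. It follows that neither $S_1+S_2+S_0$ nor $S_1+S_1+S_1$ contains $0$.

Each $S_c$ lies in a coset of the subgroup $\Gamma$ of index $3$. Let $\beta_c$ be its density there, so that $\beta_1=\beta_2$. We claim that
\[
2\beta_1+\beta_0\le\max\{1+1/Q,\ (2+2\zeta)/3\}.
\]
We may assume that $S_1\ne\emptyset$. Apply \eqref{eq:kneser} in $\Gamma$ to translates of $S_1,S_2,S_0$ if $S_0\ne\emptyset$, and of $S_1,S_1,S_1$ otherwise. Let $k=|\Gamma:W|$. If $Q\mid k$, the claim follows at once. If not, then $k\ge3$ and $W$ contains $\Z/Q$. So $S_1$ and $S_2$ have density at most $\zeta$ in each coset of $W$ that they meet, and
\[
2\beta_1+\beta_0\le1+\frac1k-\frac{2(1-\zeta)}k=1+\frac{2\zeta-1}k .
\]
This proves the claim. Letting $Q\to\infty$, we see that the mean of the $y_i$ is at most $\max\{1/3,(2+2\zeta)/9\}$. The lemma follows, since $\theta=1-3\phi(n)/(2n)$.
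\end{proof}

\begin{lemma}\label{lem:fewprimes}
Let $\nu\ge3$ and $\sum_{i\ge3}1/p_i\le1/p_2$. If $A$ contains no units, then $|A|$ is at most the number of residues divisible by $p_1$ or $p_2$.
\end{lemma}
\begin{proof}
Write $\Z/n=\Z/n_1\times\Z/n_2\times\Z/m$, where $n_i$ is the $p_i$-part of $n$. For $x\in\Z/n_1\times\Z/n_2$, let $\alpha_x$ be the density of $A$ in $\{x\}\times\Z/m$. Let $X$ be the set of units of $\Z/n_1\times\Z/n_2$, and let $Y_i$ be the set of elements divisible by $p_i$ but not by the other prime. Then $|Y_i|=|X|/(p_i-1)$.

Choose $(x,y,y')\in X\times Y_1\times Y_2$ uniformly subject to $x+y+y'=0$. Each entry is uniformly distributed on its own set. The triple $(\alpha_x,\alpha_y,\alpha_{y'})$ is $p_2$-light by Proposition \ref{prop:main}, and $\alpha_x\le\sum_{i\ge3}1/p_i\le1/p_2$. So (L3) gives
\[
(p_2-1)\alpha_x\le(1-\alpha_y)+(1-\alpha_{y'}).
\]
Take expectations and multiply by $m|Y_2|$. Since $|Y_2|\le|Y_1|$, the number of elements of $A$ coprime to $p_1p_2$ is at most the number of multiples of $p_1$ or $p_2$ outside $A$.
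\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We may assume that $\nu\ge3$. By Lemmas \ref{lem:upper} and \ref{lem:set}, it suffices to show that a set $A$ containing no units satisfies
\[
n-|A|\ge n(1-1/p_1)(1-1/p_2).
\]
In cases (1) and (2) this is Theorem \ref{thm:sumfree}(1), and in case (4) it is Lemma \ref{lem:fewprimes}. In case (3) we may assume that $n$ is odd and $9\mid n$. The hypothesis then says that the first term in Lemma \ref{lem:ninelower} is at least the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For even $n$ we have $\gamma(G)=(1-1/p_2)n/4+2$. For odd $n$ we have $B(n)\ge4n/15+2$, so Lemma \ref{lem:set} and Theorem \ref{thm:sumfree}(3) give $\gamma(G)\ge4n/15+2$. Equality holds for odd multiples of $15$ by Theorem \ref{thm:exact}(2). Prime powers do not affect the limits, since for them $\gamma(G)>n/4$, and $\gamma(G)>n/3$ if $n$ is odd.
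\end{proof}

\section{Proof of Theorem \ref{thm:estimates}}\label{sec:estimates}

Part (2) follows from Lemmas \ref{lem:upper}, \ref{lem:nine}, \ref{lem:set} and \ref{lem:ninelower}. In part (1) put $p=p_1$. The statement is trivial if $p\le7$, so let $p\ge11$. By inclusion and exclusion, the right side of \eqref{eq:second} is at most $n/3+\phi(n)/6+2^\nu+\nu$. Also $2^\nu+\nu\le3n/p$, since $n/p\ge2^{\nu-1}$. This gives the upper bound. The lower bound follows from Lemma \ref{lem:set} and the next lemma.

\begin{lemma}
Let $p=p_1\ge11$, and let $A\subseteq\Z/n$ be symmetric and coprime-sum-free, with no units. Then
\[
|A|\le\frac{n-\phi(n)}3+\frac{29n}p .
\]
\end{lemma}
\begin{proof}
Let $R=\{p_1,\dots,p_\nu\}$. For $Z\subseteq R$, let $\Omega_Z$ be the set of residues whose prime divisors in $R$ are exactly those in $Z$. Let $\rho(Z)$ be the density of $A$ in $\Omega_Z$, so that $\rho(\emptyset)=0$. Give $Z$ the probability $|\Omega_Z|/n$. The events $r\in Z$ are then independent, with probabilities $1/r$.

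Let $\mathcal Z=\{Z:\rho(Z)>1/3\}$ have probability $\mu$, which we may assume to be positive. Let $\bar\rho$ be the mean of $\rho(Z)$ conditional on $Z\in\mathcal Z$. Then
\[
\frac{|A|}n\le\frac13\Bigl(1-\frac{\phi(n)}n\Bigr)+\mu\Bigl(\bar\rho-\frac13\Bigr),
\]
and it suffices to show that the last term is at most $29/p$.

Choose $Z_1,Z_2,Z_3$ independently from the conditional distribution on $\mathcal Z$. Let $\pi_r$ be the probability that $r\in Z_1$, so that $\pi_r\le1/(p\mu)$. Bessel's inequality for the indicator function of $\mathcal Z$ gives $\sum_r(\pi_r-1/r)^2\le1/(p\mu)$, and we have $\sum_r1/r^2\le1/p$. Hence $\sum_r\pi_r^2\le4/(p\mu)$. So the $Z_i$ are pairwise disjoint except with probability at most $12/(p\mu)$.

Let $Y=Z_1\cup Z_2\cup Z_3$, and let $D$ be the product of the primes in $Y$. Choose $x_i$ uniformly from $\Omega_{Z_i}$. If the $Z_i$ are pairwise disjoint, make these choices so that $x_1+x_2+x_3\equiv0\pmod D$. This is possible, since modulo each prime in $Y$ one of the $x_i$ is zero and the other two can be taken to be opposite. Let $\alpha_i$ be the density of $A$ in
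\[
\{x\in\Omega_{Z_i}:x\equiv x_i\bmod D\}.
\]
Then $\E\alpha_i=\bar\rho$.

Suppose that the $Z_i$ are pairwise disjoint. Then every triple with sum $0$ from these three sets is generating. Let $d$ be the product of the primes in $R\setminus Y$. Using base points divisible by $d$ and with sum $0$, we identify each of the three sets with the residues in $\Z/(n/D)$ coprime to $d$. By Proposition \ref{prop:main}, the triple $(\alpha_1,\alpha_2,\alpha_3)$ is $(p-1)$-light. If in addition each $\alpha_i\ge1/10$, then $\sum\alpha_i\le1+3/p$ by (L2).

It remains to bound the probability that $\alpha_1<1/10$. Fix $Z_1$. The density of $A$ in the class of $x_1$ modulo $p_1\cdots p_\nu$ is a $[0,1]$-valued function of the independent variables $x_1\bmod r$, for $r\notin Z_1$. It has mean $\rho(Z_1)>1/3$ and variance at most $1/4$. Write it as an orthogonal sum of components indexed by subsets of $R\setminus Z_1$ (the Efron--Stein decomposition). Then $\alpha_1$ is the sum of the components indexed by subsets of $Z_2\cup Z_3$. Each non-constant component is retained with probability at most $2/(p\mu)$, so
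\[
\E\bigl[(\alpha_1-\rho(Z_1))^2\bigm|Z_1\bigr]\le\frac1{2p\mu}.
\]
By Chebyshev's inequality, $\alpha_1<1/10$ with probability at most $(30/7)^2/(2p\mu)\le10/(p\mu)$. The same holds for $\alpha_2$ and $\alpha_3$.

Thus $\sum\alpha_i\le1+3/p$ except with probability at most $42/(p\mu)$, and $\sum\alpha_i\le3$ always. Hence $3\bar\rho\le1+3/p+84/(p\mu)$, which gives $\mu(\bar\rho-1/3)\le29/p$.
\end{proof}

\end{document}
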